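\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\qed}{\hfill\vrule height0.6em width0.3em depth0pt\par\medskip}

\begin{document}
\title{Elementary Darboux transformations and factorization over $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The factorization theorem of Musso and Shabat is extended from complex matrices to coefficients in an arbitrary unital $C^*$-algebra. After bordering by scalar blocks and multiplication by a scalar polynomial, a Darboux matrix of degree $N$ with $s$ distinct pairs of roots is a product of $2N-s$ linear ones. This number is the best possible. For $m\times m$ matrices depending continuously on a parameter we also find the least size of the border. Over a contractible compact space the border can always be omitted if $m\ge3$, but not if $m=2$.
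\end{abstract}

\section{Introduction}

Consider a spectral problem
\begin{equation}\label{SP}
\Psi_x=U(x,\la)\Psi,\qquad U^\dagger=-U,\qquad U^\dagger(x,\la):=U(x,\bar\la)^*,
\end{equation}
whose potential is a polynomial in $\la$ with coefficients in a unital $C^*$-algebra $\A$. A polynomial $A(x,\la)$ is a Darboux matrix if $\hat\Psi=A\Psi$ solves another problem of this kind, that is, if
\begin{equation}\label{DT}
A_x=\hat UA-AU .
\end{equation}
The \emph{elementary} Darboux matrices have the form
\begin{equation}\label{Q}
Q_{\alpha,P}=(\la-\alpha)P+(\la-\bar\alpha)(E-P),\qquad P=P^2=P^*,\quad\alpha\in\C .
\end{equation}
Throughout, $E$ is the unit of the algebra in question, and a projector is a self-adjoint idempotent. Since $Q^\dagger Q=(\la-\alpha)(\la-\bar\alpha)E$, a product of $N$ elementary matrices satisfies
\begin{equation}\label{cond}
A=\la^NE+\text{lower terms},\qquad A^\dagger A=p\,\bar p\,E,
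\end{equation}
where
\[
p=\prod_{j=1}^s(\la-\alpha_j)^{N_j},\qquad
\bar p=\prod_{j=1}^s(\la-\bar\alpha_j)^{N_j},\qquad N=\sum_jN_j .
\]
A real root of $p$ is a zero of $A$ and can be cancelled. We therefore take the $\alpha_j$ to be distinct points of the upper half-plane, and we put $\nu=\max_jN_j$.

Musso and Shabat \cite{MS} proved the converse for $\A=M_m(\C)$: every solution of (\ref{cond}) is a product of $N$ elementary matrices. In other language the result goes back to Potapov \cite{Po} and Uhlenbeck \cite{Uh}; see also \cite{PS,TU}. Later work treats other compact groups \cite{DFG} and noncompact reality conditions \cite{Go,WGW,LY}. The widest class of coefficient algebras for which we know a result is that of von Neumann algebras, due to Dietzel and Rump \cite{Di,DR}.

For von Neumann algebras the proof is short. By (\ref{cond}), $A(\bar\alpha_j)^*A(\alpha_j)=0$. If $E-P$ is the range projector of $A(\alpha_j)$, then $Q_{\alpha_j,P}^{-1}A$ is a polynomial of degree $N-1$. In a $C^*$-algebra the range projector need not exist. This happens already for $\A=C(X,M_m(\C))$, that is, for matrices depending continuously on a parameter in a compact space $X$. At a multiple root the rank of $A(\alpha_j)$ can jump, and the conclusion of \cite{MS} is then false in general.\footnote{Along a particular deformation of harmonic maps, the dependence of the factors on the parameter is studied in \cite{AMPS}. For the analogous problem with unipotent factors see the survey \cite{HK}.}

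Two modifications are harmless for (\ref{DT}). We may multiply $A$ by a scalar polynomial, and we may add to (\ref{SP}) components on which the transformation acts by scalars. Accordingly, a \emph{factorization of $A$ of size $k$ with $n$ factors} will mean an identity
\begin{equation}\label{fact}
\diag(q_1A,\;q_2E,\dots,q_kE)=Q_1Q_2\cdots Q_n,\qquad q_i\in\C[\la],
\end{equation}
where the $Q_i$ are elementary matrices over $M_k(\A)$, with arbitrary roots. Size $1$ means that there is no border.

The Main Theorem in Section 2 gives, over every unital $C^*$-algebra, a factorization of size $2\nu$ with $2N-s$ factors. It follows that every Darboux transformation (\ref{DT}), (\ref{cond}) becomes, after bordering, a chain of $2N-s$ elementary ones. The linearization of Atiyah and Bott \cite{AB} makes a bordered polynomial loop \emph{homotopic} to a linear one, whereas (\ref{fact}) is an exact identity.

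In Section 3 we use $2\times2$ matrices to obtain lower bounds. For every $p$, the number $2N-s$ cannot be lowered, whatever the size, and the size cannot be taken smaller than $\nu$, whatever the number of factors.

In Section 4 we show that for continuous families size $\nu$ is always enough, so that it is the exact answer. If $m\ge3$ and $X$ is contractible, size $1$ is enough. The last statement fails for $m=2$, even on a segment.

\section{Main Theorem}

We shall use two elementary facts. First, a solution of (\ref{cond}) is invertible for large $\la$, so that $AA^\dagger=p\,\bar p\,E$ as well. Second, for an idempotent $e$ in a unital $C^*$-algebra, Kaplansky's formula
\begin{equation}\label{kap}
P=e\,(e+e^*-E)^{-1}
\end{equation}
gives the projector with the same range as $e$. The inverse exists because $(e+e^*-E)^2=E+(e-e^*)^*(e-e^*)$.

\paragraph{Theorem 1.}
{\it Let $\A$ be a unital $C^*$-algebra and let $A\in\A[\la]$ satisfy (\ref{cond}). Put $q=\prod_j(\la-\alpha_j)^{N_j-1}$. Then there are projectors $P_{ji}\in M_{2\nu}(\A)$ such that
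\begin{equation}\label{main}
q\cdot\diag(A,\;\bar pE,\dots,\bar pE)=\prod_{j=1}^s\ \prod_{i=1}^{2N_j-1}Q_{\alpha_j,P_{ji}} .
\end{equation}
If $\nu=1$, then $A$ itself is a product of $N$ elementary matrices over $\A$.}

\medskip
The proof is local at each root. Fix a nonreal $\alpha$, put $w=\la-\alpha$, and let $\B$ be a unital $C^*$-algebra. A formal Laurent series in $w$ over $\B$ is \emph{regular} if it has no negative powers. It is a \emph{unit} if it is invertible in $\B[[w]]$. We write $G\sim G'$ if $G=FG'F'$ with units $F,F'$. For an idempotent $e\in\B$ let
\[
D_e=we+E-e .
\]
The \emph{length} $\ell_\alpha(G)$ is the least $n$ for which
\begin{equation}\label{len}
G=F_0D_{e_1}F_1\cdots D_{e_n}F_n
\end{equation}
with units $F_i$ and idempotents $e_i$. It is infinite if there is no such $n$. Since $D_0=E$, the form (\ref{len}) exists for every $n\ge\ell_\alpha(G)$. Length is invariant under $\sim$ and subadditive on products. The length of a block diagonal matrix is at most the largest length of a block.

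The first lemma is a version of the usual dressing argument \cite{Uh,TU}.

\paragraph{Lemma 1.}
{\it Let $G\in\B[\la]$ have leading coefficient $E$, and suppose that
\[
G^\dagger G=\prod_{j=1}^s\big[(\la-\alpha_j)(\la-\bar\alpha_j)\big]^{n_j}E,
\qquad \ell_{\alpha_j}(G)\le n_j\quad(j=1,\dots,s).
\]
Then $G=\prod_{j=1}^s\prod_{i=1}^{n_j}Q_{\alpha_j,P_{ji}}$ with projectors $P_{ji}\in\B$.}

\medskip\noindent{\bf Proof:}
We work at $\alpha=\alpha_1$. Given a unit $F$ with constant term $f$ and an idempotent $e$, let $E-P$ be the projector with the same range as $f(E-e)f^{-1}$. Then
\[
Pf(E-e)=0,\qquad ef^{-1}(E-P)=0 .
\]
These two expressions are the residues of $D_P^{-1}FD_e$ and of its inverse, and the poles are at most simple. Hence $D_P^{-1}FD_e$ is a unit. As $Q_{\alpha,P}$ is $D_P$ times a unit, we get $FD_e=Q_{\alpha,P}F'$ with a unit $F'$.

Moving the units in (\ref{len}) to the right one at a time, we obtain
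\[
G=Q_{\alpha,P_1}\cdots Q_{\alpha,P_{n_1}}G_1,
\]
where $G_1$ is a unit at $\alpha$. The function $G_1$ is rational, with finite poles at most at $\alpha$ and $\bar\alpha$, and
\[
G_1^\dagger G_1=\prod_{j\ge2}\big[(\la-\alpha_j)(\la-\bar\alpha_j)\big]^{n_j}E .
\]
Since $G_1$ is holomorphic and invertible near $\alpha$, so is $G_1^\dagger$ near $\bar\alpha$. The last identity then shows that $G_1$ has no pole at $\bar\alpha$. Thus $G_1$ is a polynomial with leading coefficient $E$. The factors removed are units at $\alpha_2,\dots,\alpha_s$, so the lengths at these points are unchanged. Induction on $s$ completes the proof, since $G=E$ when $s=0$.\qed

The second lemma is a linearization at a single root.

\paragraph{Lemma 2.}
{\it Let $G,G'\in\A[[w]]$ satisfy $GG'=G'G=w^rE$ with $r\ge1$. Then there are a projector $e\in M_r(\A)$ and an element $T=eTe$ with $T^r=0$ such that, over $M_r(\A)$,
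\[
\diag(G,E,\dots,E)\sim D_e-T .
\]}

\noindent{\bf Proof:}
Regard $H=\A[[w]]$ as a right $\A$-module, and let $[\,\cdot\,]_+$ denote the regular part of a series. The map $f\mapsto G[w^{-r}G'f]_+$ is an $\A$-linear idempotent of $H$. Its image is $GH$, which contains $w^rH$. It therefore induces an idempotent of $H/w^rH=\A^r$ with image $GH/w^rH$. Let $E-e$ be the projector with this image. Then $H/GH$ is identified with $e\A^r$.

Let $S\in M_r(\A)$ be the matrix of multiplication by $w$ on $H/w^rH$. It preserves the image of $E-e$, so $T:=eS=eSe$. Hence $T^n=eS^n$ for $n\ge1$, and $T^r=0$.

We compute in two ways the kernel of the map
\[
\phi:H^r\to H/GH,\qquad (f_0,\dots,f_{r-1})\mapsto\sum_iw^if_i .
\]
Let $F$ be the unipotent matrix that replaces $f_0$ by $\sum w^if_i$ and fixes the other coordinates. Then
\[
\ker\phi=F^{-1}\diag(G,E,\dots,E)\,H^r .
\]
On the other hand, for $f=\sum w^nv_n$ with $v_n\in\A^r$ we have $\phi(f)=\sum T^nev_n$. So $\phi$ vanishes on $(D_e-T)H^r$. Moreover
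\[
ef=(w-T)g+\phi(f),\qquad g=\sum_{n\ge1}\ \sum_{i<n}w^{n-1-i}T^iev_n\in eH^r,
\]
where the sum converges formally because $T$ is nilpotent. If $\phi(f)=0$, this gives $f=(D_e-T)\big(g+(E-e)f\big)$. Therefore $\ker\phi=(D_e-T)H^r$.

The two matrices are invertible as Laurent series and have the same image on $H^r$. Hence they differ by a unit on the right.\qed

The third lemma replaces the missing range projector by a fractional power of $T^*T$. The passage from $ab$ to $ba$ below is the Aluthge transform. That it lowers the order of a nilpotent element is known; see \cite{JKP} for operators and \cite{Rob} for $C^*$-algebras.

\paragraph{Lemma 3.}
{\it If $T\in\B$ and $T^r=0$ with $r\ge1$, then over $M_2(\B)$
\[
\ell_\alpha\big(w^{r-1}\diag(wE-T,\;E)\big)\le 2r-1 .
\]}

\noindent{\bf Proof:}
For $r=1$ the matrix is $D:=\diag(wE,E)$. Let $r\ge2$, and put
\[
b=(T^*T)^{1/4},\qquad a=\lim_{\eps\to+0}T(\eps+T^*T)^{-1/4}.
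\]
The limit exists in norm. Indeed, $\|Tf(T^*T)\|$ is the maximum of $t^{1/2}|f(t)|$ on the spectrum of $T^*T$, and $t^{1/2}(\eps+t)^{-1/4}$ converges uniformly there. The same estimate gives $ab=T$.

The element $a$ lies in the closure of $T\B$. The element $b$ is a limit of polynomials in $T^*T$ without constant term, so it lies in the closure of $\B T$. Hence
\[
(ba)^{r-1}=b\,T^{r-2}a\in\overline{\B\,T^r\B}=0 .
\]
Constant row and column operations give
\[
\begin{pmatrix}wE&a\\ b&E\end{pmatrix}\sim\diag(wE-ab,\,E),\qquad
\begin{pmatrix}E&a\\ b&wE\end{pmatrix}\sim\diag(wE-ba,\,E),
\]
and the two matrices on the left are related by
\[
w\begin{pmatrix}wE&a\\ b&E\end{pmatrix}
=D\begin{pmatrix}E&a\\ b&wE\end{pmatrix}D .
\]
So the length in question exceeds that of $w^{r-2}\diag(wE-ba,E)$ by at most $2$. The latter is at most $2r-3$ by induction.\qed

\noindent{\bf Proof of Theorem 1:}
Let $G$ be the left-hand side of (\ref{main}). It has leading coefficient $E$, and $G^\dagger G$ has the form required in Lemma 1 with $n_j=2N_j-1$. It remains to estimate the lengths.

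Fix $j$, and put $\alpha=\alpha_j$ and $r=N_j$. At $\alpha$ the polynomial $\bar p$ is a unit, and $q$ is $w^{r-1}$ times a unit. The series $w^rA^{-1}=w^rA^\dagger/(p\bar p)$ is regular. Lemma 2 gives
\[
G\sim w^{r-1}\diag(D_e-T,\;E_r,\;E_{2\nu-2r}),
\]
where $E_i$ is the unit of $M_i(\A)$.

Let $\B=eM_r(\A)e$, a $C^*$-algebra with unit $e$. The matrix on the right is the direct sum of $w^{r-1}\diag(we-T,e)$, taken over $M_2(\B)$, and of $w^{r-1}$ times the complementary projector. The first summand has length at most $2r-1$ by Lemma 3. The second has length at most $r-1$. Thus $\ell_{\alpha_j}(G)\le2N_j-1$, and Lemma 1 gives (\ref{main}).

If $\nu=1$, Lemma 2 with $r=1$ gives $A\sim D_e$ at every root, and Lemma 1 applies to $A$ directly.\qed

We now return to the spectral problem.

\paragraph{Corollary.}
{\it Let $U$ and $\hat U$ be potentials as in (\ref{SP}), continuous in $x\in\mathbb R$. Let $A(x,\la)$ be continuously differentiable in $x$ and satisfy (\ref{DT}) and (\ref{cond}). Put $n=2N-s$. Then the left-hand side $G(x,\la)$ of (\ref{main}) is a product $Q_n(x)\cdots Q_1(x)$ of elementary matrices such that
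\[
Q_{i,x}=U_iQ_i-Q_iU_{i-1},\qquad
U_0=\diag(U,0,\dots,0),\quad U_n=\diag(\hat U,0,\dots,0),
\]
where all the $U_i=-U_i^\dagger$ are polynomials in $\la$.}

\medskip\noindent{\bf Proof:}
Let $\Psi_0$ and $\hat\Psi$ be the solutions, equal to $E$ at $x=0$, of the problems with the two bordered potentials. They are entire in $\la$, satisfy $\Psi^{-1}=\Psi^\dagger$, and are related by $G(x)\Psi_0=\hat\Psi\,G(0)$.

Factor $G(0)=Q_n(0)\cdots Q_1(0)$ by Theorem 1. Suppose that $\Psi_{i-1}$ has been constructed, is entire, and has inverse $\Psi_{i-1}^\dagger$. If $Q_i(0)=Q_{\alpha,P}$, let $P(x)$ be the projector onto the range of $\Psi_{i-1}(x,\alpha)P$. It is continuously differentiable by (\ref{kap}). Put
\[
Q_i(x)=Q_{\alpha,P(x)},\qquad \Psi_i=Q_i(x)\Psi_{i-1}Q_i(0)^{-1}.
\]
The residue of $\Psi_i$ at $\alpha$ is a multiple of $(E-P(x))\Psi_{i-1}(x,\alpha)P$. The adjoint of its residue at $\bar\alpha$ is a multiple of $(E-P)\Psi_{i-1}(x,\alpha)^{-1}P(x)$. Both vanish, so $\Psi_i$ is entire, and $\Psi_i^{-1}=\Psi_i^\dagger$. The potential
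\[
U_i=\Psi_{i,x}\Psi_i^{-1}=(Q_{i,x}+Q_iU_{i-1})Q_i^{-1}
\]
is both entire and rational. Hence it is a polynomial, and $U_i^\dagger=-U_i$.

Finally, $Q_n(x)\cdots Q_1(x)G(x)^{-1}=\Psi_n\hat\Psi^{-1}$ is entire and tends to $E$ at infinity. By Liouville's theorem it equals $E$.\qed

\section{$\mathbf{2\times2}$ case}

From now on $X$ is a compact Hausdorff space and $\A=C(X,M_m(\C))$. We call a solution of (\ref{cond}) over this algebra a \emph{family} of $m\times m$ matrices, and we denote the parameter by $x$. The projectors in (\ref{fact}) are thus required to be continuous in $x$.

The examples are built as follows. Let $V(x,z)$ be a polynomial in $z$ of degree at most $r$, unitary for $|z|=1$. Then
\[
(\la-\bar\alpha)^r\,V(x,1)^{-1}V(x,z),\qquad z=\frac{\la-\alpha}{\la-\bar\alpha},
\]
satisfies (\ref{cond}) with $p=(\la-\alpha)^r$. For a general $p$ we choose such a $V$ for each pair $(\alpha,r)=(\alpha_j,N_j)$, and we let $A$ be the product of the resulting matrices. At $\alpha_j$ we have $A\sim V$. Since $z$ is $w$ times a scalar unit, we may use $z$ in place of $w$ in (\ref{len}).

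Suppose that $A$ has a factorization (\ref{fact}) in which $n$ factors have the roots $\alpha_j,\bar\alpha_j$. The other factors are units at $\alpha_j$. Hence, for some integers $c,c_2,\dots,c_k\ge0$,
\begin{equation}\label{theta}
\Theta:=\diag(z^cV,\;z^{c_2}E,\dots,z^{c_k}E)=F_0D_{e_1}F_1\cdots D_{e_n}F_n .
\end{equation}
Put $\Theta_i=F_0D_{e_1}F_1\cdots D_{e_i}F_i$. The Laurent coefficients of $\Theta_i^{\pm1}$ are continuous in $x$, and
\begin{equation}\label{reg}
\Theta_i^{-1}\Theta_h\quad\text{and}\quad z^{h-i}\Theta_h^{-1}\Theta_i\quad\text{are regular for }0\le i\le h\le n .
\end{equation}

\paragraph{Proposition 1.}
{\it For every $p$ there is a $C^\infty$ family of $2\times2$ matrices on $[0,1]$ such that every factorization of it, of any size, has at least $2N-s$ factors.}

\medskip\noindent{\bf Proof:}
It is enough to find, for each $r$, a smooth $V$ for which (\ref{theta}) forces $n\ge2r-1$. For $r=1$ take $V=\diag(z,1)$. For $r\ge2$ consider the matrices
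\[
V_d(\theta)=\begin{pmatrix}z^d\cos\theta&\sin\theta\\ -z^r\sin\theta&z^{r-d}\cos\theta\end{pmatrix},
\qquad 1\le d\le r-1,\quad 0\le\theta\le\frac\pi2 .
\]
They are unitary for $|z|=1$ and have determinant $z^r$. The arc $V_d(\theta)$ and the transposed arc $V_d(\theta)^{\mathsf T}$ meet at $\theta=0$. Together they form a path whose two ends do not depend on $d$. Let $V(x)$ run along these $r-1$ paths one after another, in alternating directions. We make the parametrization flat at all the junctions, so that $V$ is $C^\infty$.

The series $z^n\Theta^{-1}$ is regular, while $V^{-1}$ has a pole of order $r$ wherever $\theta\ne0$. Hence $n\ge r+c$. Assume that $n\le2r-2$, and put
\[
d=c+1\le r-1,\qquad h=r-1,\qquad i=n-r+1\le h .
\]
Let $x_0$ be the point at which the $d$-th path passes through $\theta=0$. Let $\eps_1,\eps_2$ be the first two basis vectors.

On one side of $x_0$ we have $V=V_d(\theta)$ with $\theta>0$, and
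\[
\Theta\eps_2=z^c\sin\theta\;\eps_1+z^{h}\cos\theta\;\eps_2 .
\]
By (\ref{reg}), $\Theta_h^{-1}\Theta$ and $z^h\Theta_h^{-1}$ are regular. So $z^c\,\Theta_h^{-1}\eps_1$ is regular on this side, and by continuity also at $x_0$.

On the other side we have $V=V_d(\theta)^{\mathsf T}$ with $\theta>0$, and
\[
z^{r-1}\eps_2^{\mathsf T}\Theta^{-1}=-z^{-d}\sin\theta\;\eps_1^{\mathsf T}+\cos\theta\;\eps_2^{\mathsf T}.
\]
By (\ref{reg}), $z^{r-1}\Theta^{-1}\Theta_i$ and $\Theta_i$ are regular. So $z^{-d}\eps_1^{\mathsf T}\Theta_i$ is regular on this side, and again also at $x_0$.

At $x_0$ we now have
\[
z^{-1}=\big(z^{-d}\eps_1^{\mathsf T}\Theta_i\big)\big(\Theta_i^{-1}\Theta_h\big)\big(z^c\,\Theta_h^{-1}\eps_1\big),
\]
with all three factors regular. This is a contradiction.\qed

The next example shows that a border may be needed on a segment.

\paragraph{Proposition 2.}
{\it If $\nu\ge2$, there is a $C^\infty$ family of $2\times2$ matrices on $[0,1]$ that has no factorization of size $1$.}

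\medskip\noindent{\bf Proof:}
For $x>0$ let $\theta=\exp(-1/x)$, and let $R$ be the rotation through the angle $1/x$. At a multiple root take
\[
V=z\cos\theta\,E+\sin\theta\;R\begin{pmatrix}0&1\\-z^2&0\end{pmatrix}R^{-1},\qquad V|_{x=0}=zE .
\]
This family is smooth, and it is unitary for $|z|=1$. Suppose that (\ref{theta}) holds with $k=1$.

We use the Bruhat--Tits tree \cite[Ch.~II, \S1.1]{Se}. Its vertices are the classes, up to multiplication by powers of $z$, of $\C[[z]]$-lattices in $\C((z))^2$. Two classes are adjacent if they have nested representatives with one-dimensional quotient.

Let $\Lambda=\C[[z]]^2$, and put $\Lambda_v=\C v+z\Lambda$ for a nonzero vector $v\in\C^2$. For $x>0$ we have
\[
\Lambda\supset\Lambda_v\supset V\Lambda,\qquad v=R\eps_1,
\]
with one-dimensional quotients and $V\Lambda\ne z\Lambda$. So every path from the class of $\Lambda$ to that of $V\Lambda$ passes through the class of $\Lambda_v$. The lattices $\Theta_i(x)\Lambda$ give such a path, possibly with repetitions. Therefore
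\begin{equation}\label{mid}
\Theta_i(x)\Lambda=z^h\Lambda_v\qquad\text{for some } 0\le i,h\le n .
\end{equation}

Fix a real unit vector $v$. It equals $R\eps_1$ along a sequence $x\to0$, and on a subsequence $i$ and $h$ are constant. Write $z^h\Lambda_v=B\Lambda$ with a fixed matrix $B$. Then (\ref{mid}) says that $B^{-1}\Theta_i(x)$ and its inverse are regular, so (\ref{mid}) persists at $x=0$. Thus the infinitely many distinct classes of the $\Lambda_v$ all occur among the $n+1$ classes of the $\Theta_i(0)\Lambda$. This is impossible.\qed

Finally, the border must grow with the multiplicity of the roots. The obstruction comes from the classical divided power structure on the cohomology of the loop space of $SU(2)$. We derive the part of it that we need.

\paragraph{Proposition 3.}
{\it For every $p$ there are an integer $m\ge2$, a compact space $X$, and a family of $m\times m$ matrices on $X$ that has no factorization of size less than $\nu$.}

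\medskip\noindent{\bf Proof:}
We may assume that $\nu\ge2$. Let $d>(\nu-1)^2$ be a power of $2$, and put $l=\lceil d/\nu\rceil$. Then
\[
(\nu-1)l<d\le\nu l .
\]
Identify $\C P^1$ with the set of $2\times2$ projectors of rank one. Let $X$ be the image of the map
\[
\mu:(P_1,\dots,P_d)\mapsto\prod_{i=1}^d(yP_i+E-P_i)
\]
from $(\C P^1)^d$ to the space of matrix polynomials in $y$. It is a compact connected semialgebraic set, and it carries the tautological family $W(x,y)=\sum W_i(x)y^i$.

Put $z=y^l$. Let $\Sigma$ be the matrix of multiplication by $y$ in the basis $1,y,\dots,y^{l-1}$ of $\C[[y]]$ over $\C[[z]]$. It is unitary for $|z|=1$. Hence
\[
V(x,z)=\sum_iW_i(x)\otimes\Sigma^i
\]
is a matrix of order $m=2l$, unitary for $|z|=1$, whose degree in $z$ is at most $\lceil d/l\rceil\le\nu$. We use this $V$ at a root of multiplicity $\nu$, and we suppose that (\ref{theta}) holds.

Let $G$ be a regular matrix series over $C(X)$ that is invertible as a Laurent series. Its cokernel on regular columns is a finitely generated projective $C(X)$-module, as in the proof of Lemma 2. It therefore defines a vector bundle $K(G)$ on $X$, compatible with pull-backs. The exact sequence of cokernels of a product splits, so
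\[
K(G_1G_2)\cong K(G_1)\oplus K(G_2),\qquad K(D_e)=\im e .
\]
Also $K(V)=K(W)$, since $V$ and $W$ define the same operator. Consequently
\begin{equation}\label{bundles}
K(V)\oplus(\text{trivial bundle})\cong\bigoplus_{i=1}^n\im e_i,\qquad
\mu^*K(V)\cong\bigoplus_{i=1}^d\im P_i .
\end{equation}

Let $\sigma_i$ be the elementary symmetric polynomials in the classes $c_1(\im P_1),\dots,c_1(\im P_d)$, whose squares vanish. We claim that
\begin{equation}\label{sym}
\mu^*H^{2i}(X;\mathbb Z)\subset\mathbb Z\sigma_i .
\end{equation}
For $I\subset\{1,\dots,d\}$, let $[I]$ be the homology class of the product of the spheres indexed by $I$. Take a set $J$ of $i-1$ indices that contains neither $j$ nor $j+1$. Consider the cycle on which $P_j$ and the $P_h$ with $h\in J$ vary freely, $P_{j+1}=E-P_j$, and the other projectors are fixed. The antipodal map of the sphere has degree $-1$, so this cycle has the class $[J\cup\{j\}]-[J\cup\{j+1\}]$.

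On this cycle the $j$-th and $(j+1)$-st factors multiply to $yE$. So $\mu$ factors there through a product of $i-1$ spheres, and it kills the class. It follows that $\mu_*[I]$ depends only on the cardinality of $I$, which proves (\ref{sym}).

For a bundle $L$ on $X$, define $\chi(L)\in\mathbb Z/2$ by $\mu^*c_d(L)\equiv\chi(L)\,\sigma_d$ modulo $2$. We have $\sigma_i\sigma_{d-i}=\binom di\sigma_d$, and $\binom di$ is even for $0<i<d$. By (\ref{sym}) and the Whitney formula, $\chi$ is additive on direct sums.

By (\ref{bundles}), $\chi(K(V))=1$, and so $\chi(\im e_i)=1$ for some $i$. The sum of $\im e_i$ and $\ker e_i$ is trivial of rank $km$, so $\chi(\ker e_i)=1$ too. Both bundles therefore have rank at least $d$. Thus $km\ge2d>(\nu-1)m$, that is, $k\ge\nu$.\qed

\section{$\mathbf{m\times m}$ case}

For continuous families the bound of Proposition 3 is attained, and the phenomenon of Proposition 2 is confined to $m=2$. Homotopies below are taken within the solutions of (\ref{cond}) with a fixed $p$.

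\paragraph{Theorem 2.}
{\it Let $A$ be a family of $m\times m$ matrices, $m\ge2$, on a compact Hausdorff space $X$.
\begin{itemize}
\item[(a)] $A$ has a factorization of size $\nu$.
\item[(b)] If $m\ge3$, the existence of a factorization of size $1$ depends only on the homotopy class of $A$. Such a factorization exists whenever $X$ is contractible.
\end{itemize}}

For a commutative ring $B$, let $\EL_M(B)$ be the group generated by the $M\times M$ transvections $\tau_{ij}(b)=E+bE_{ij}$, where $i\ne j$ and $b\in B$. We need the following auxiliary statement, which is proved after the theorem.

\paragraph{Lemma 4.}
{\it If $M\ge3$, $g\in GL_M(C(X)[t])$ and $g(0)=E$, then $g\in\EL_M(C(X)[t])$.}

\medskip\noindent{\bf Proof of Theorem 2:}
At a given root, let $\Gamma$ be the group of $M\times M$ Laurent series over $C(X)$ generated by the units and the matrices $D_e$. Put $M=km$, and let $G=\diag(A,\bar pE,\dots,\bar pE)$ have $k$ blocks.

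If $G\in\Gamma$ at every root, then $A$ has a factorization of size $k$. Indeed, $D_e^{-1}=w^{-1}D_{E-e}$, so $(\la-\alpha_j)^{c_j}G$ has finite length at $\alpha_j$ for some $c_j\ge0$. For sufficiently large $c_j'$, Lemma 1 applies to
\[
\prod_j(\la-\alpha_j)^{c_j}(\la-\bar\alpha_j)^{c_j'}\;G,\qquad n_j=N_j+c_j+c_j' .
\]
Conversely, a factorization of size $1$ shows that $A\in\Gamma$ at every root.

For $f\in C(X)$, the transvection $\tau_{ij}(fw^{-n})$ is conjugate to the unit $\tau_{ij}(f)$ by a power of $D_{E_{ii}}$. So for $M\ge3$, Lemma 4 gives
\begin{equation}\label{neg}
g(1/w)\in\Gamma\qquad\text{whenever } g\in GL_M(C(X)[t]),\ \ g(0)=E .
\end{equation}

(a) The case $\nu=1$ is contained in Theorem 1. If $\nu\ge2$, take $k=\nu$, so that $M\ge4$. Lemma 2 with $r=\nu$ gives, at each root,
\[
G\sim D_e-T=D_e\,(E-T/w).
\]
Since $T$ is nilpotent, (\ref{neg}) shows that $G\in\Gamma$.

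(b) Fix a root and a small $\rho>0$. We use the Banach algebra of series $\sum_{n\in\mathbb Z}h_nw^n$ over $\A$ with the norm $\sum\|h_n\|\rho^n$. Along a homotopy, both $A$ and $A^{-1}=A^\dagger/(p\bar p)$ vary continuously in this norm. It therefore suffices to show that $h=A^{-1}A'\in\Gamma$ for any two families $A,A'$ with $\|h-E\|<1/4$.

This follows from the standard Wiener--Hopf factorization. The equation $F=E-[(h-E)F]_+$ has a regular solution with $\|F-E\|\le1/3$, given by the Neumann series, and this $F$ is a unit. The series $g=hF$ is the sum of $E$ and the negative part of $(h-E)F$. Hence $\|g-E\|\le1/3$, and $g^{-1}-E$ also contains only negative powers. But $g=hF$ and $g^{-1}=F^{-1}h^{-1}$ have poles of finite order, so both are polynomials in $1/w$. By (\ref{neg}), $h=gF^{-1}\in\Gamma$.

If $X$ is contractible, $A$ is homotopic to a constant family, and this factors by the classical theorem recalled in the Introduction.\qed

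\paragraph{A $K$-theory interlude.}
In the limit $M\to\infty$, Lemma 4 is a case of the $K$-regularity of $C(X)$, due to Rosenberg \cite{Ros} and Corti\~nas and Thom \cite{CT}. We need it for a fixed $M$. The proof combines the dilation argument of Suslin \cite{Su} with the passage to smooth affine varieties used in \cite{CT}. It relies on two published results.
\begin{itemize}
\item Vorst's theorem \cite{Vo}: if $B$ is a regular algebra of finite type over a field and $M\ge3$, then $GL_M(B[t])=\EL_M(B[t])\,GL_M(B)$.
\item Hironaka's theorem \cite{Hi}: every complex affine variety $\Omega$ admits a projective morphism $\tilde\Omega\to\Omega$, with $\tilde\Omega$ smooth, that is an isomorphism over the smooth locus of $\Omega$.
\end{itemize}

\noindent{\bf Proof of Lemma 4:}
\emph{Step 1: dilation.} Let $B$ be a commutative ring, and let $\gamma\in\EL_M(B[t])$ satisfy $\gamma(0)=E$. Let $u$ be a new variable, and let $\mathcal E_n$ be the group generated by the transvections with entries in $u^nB[u,t]$. We show that
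\begin{equation}\label{dil}
\gamma(u^Kt)\in\mathcal E_1\qquad\text{for some }K\ge1 .
\end{equation}
Split each transvection in $\gamma$ into its value at $t=0$ and the rest, and move the constant parts to the right. This writes $\gamma$ as a product of matrices $c\,\tau_{ij}(t\,b(t))\,c^{-1}$ with $c\in\EL_M(B)$.

Conjugation by a transvection $\tau_{kl}(b)$ maps $\mathcal E_{2n}$ into $\mathcal E_n$. For a generator $\tau_{ij}(u^{2n}f)$ with $(i,j)\ne(l,k)$, this is immediate from the commutation relations. If $(i,j)=(l,k)$, choose a third index $h$ and write
\[
\tau_{ij}(u^{2n}f)=[\tau_{ih}(u^nf),\,\tau_{hj}(u^n)] .
\]
The conjugates of both factors lie in $\mathcal E_n$ by the same relations. So (\ref{dil}) holds with $K=2^\kappa$, if every $c$ is a product of at most $\kappa$ transvections.

\emph{Step 2: reduction to a smooth family.} In the lemma, $\det g=1$ at every point of $X$. The coefficients of $g$ map $X$ into the algebraic set of all matrix polynomials of degree at most $\deg g$ with determinant $1$ and constant term $E$. It is therefore enough to treat the following case: $X$ is a compact subset of an affine algebraic set $Z$, and $g$ is the restriction of an element of $SL_M(\C[Z][t])$ with $g(0)=E$. We use induction on $\dim Z$, starting from the empty set.

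Let $Z_0$ be the singular locus of $Z$, and put $Y=X\cap Z_0$. By induction, the restriction of $g$ to $Y$ is a product of transvections. Thus
\[
g(x,t)=W(f(x),t)\qquad(x\in Y),
\]
where $W(y,t)\in\EL_M(\C[y_1,\dots,y_r,t])$ and $f:Y\to\C^r$ is continuous. Replacing $W(y,t)$ by $W(y,t)W(y,0)^{-1}$, we may assume that $W(y,0)=E$. Extend $f$ continuously to $X$, and put
\[
h(x,t)=g(x,t)\,W(f(x),t)^{-1}=E+\sum_{n\ge1}h_n(x)t^n .
\]
It remains to prove the lemma for $h$, which equals $E$ on $Y$. The continuous function
\[
\sigma(x)=\operatorname{dist}(x,Y)+\sum_{n\ge1}\|h_n(x)\|^{1/n}
\]
vanishes exactly on $Y$; if $Y$ is empty, the distance is replaced by $1$. The coefficients of $h(x,t/\sigma(x))$ are bounded on $X\setminus Y$.

On the smooth variety $\Omega^\circ=(Z\setminus Z_0)\times\C^r\times\C^*$, with points $(x,y,\xi)$, consider
\[
\gamma(t)=g(x,t/\xi)\,W(y,t/\xi)^{-1}.
\]
Embed $\Omega^\circ$ in an affine space by means of $x,y,\xi$ and the coefficients of $\gamma$. Let $\Omega$ be its Zariski closure, in which $\Omega^\circ$ is open. Then $\gamma\in SL_M(\C[\Omega][t])$ and $\gamma(0)=E$. The map
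\[
\iota:X\setminus Y\to\Omega^\circ,\qquad x\mapsto(x,f(x),\sigma(x)),
\]
is continuous, and its image in the affine space is bounded.

\emph{Step 3: resolution.} Take a resolution $\tilde\Omega\subset\Omega\times\C P^L$ as in Hironaka's theorem. Following Jouanolou \cite{Jo}, put
\[
\hat\Omega=\{(\omega,\Pi)\in\Omega\times M_{L+1}(\C):\ \Pi^2=\Pi,\ \operatorname{tr}\Pi=1,\ (\omega,\im\Pi)\in\tilde\Omega\}.
\]
This is an affine variety. It is smooth, being a bundle of affine spaces over $\tilde\Omega$. Let $B=\C[\hat\Omega]$. Since $\gamma(0)=E$, Vorst's theorem gives $\gamma\in\EL_M(B[t])$, and so (\ref{dil}) holds.

The map $\iota$ lifts continuously to $\tilde\Omega$, because its image lies in the smooth locus. It lifts further to $\hat\Omega$ if we take $\Pi$ to be Hermitian, and this lift is bounded. Pulling back along it sends $B$ to bounded continuous functions on $X\setminus Y$.

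Now substitute $u=\sigma^{1/K}$ in (\ref{dil}). The left-hand side becomes $h(x,t)$. On the right we obtain transvections whose off-diagonal coefficients are $\sigma^{1/K}$ times bounded continuous functions. These coefficients extend continuously by zero to $Y$, where $h=E$. Hence $h\in\EL_M(C(X)[t])$.\qed

\paragraph{Remark.}
Theorem 2 gives no explicit bound on the number of factors. We do not know whether size $\nu$ and $2N-s$ factors can be attained simultaneously. For general $C^*$-algebras, Theorem 1 and Proposition 3 determine the least sufficient size only within a factor of two: it lies between $\nu$ and $2\nu$.

\begin{thebibliography}{99}

\bibitem{MS} F.~Musso and A.~Shabat, Elementary Darboux transformations and factorization, arXiv preprint, February 2005.

\bibitem{Po} V.~P.~Potapov, The multiplicative structure of $J$-contractive matrix functions, Trudy Moskov. Mat. Obshch. 4 (1955), 125--236.

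\bibitem{Uh} K.~Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral model), J. Differential Geom. 30 (1989), 1--50.

\bibitem{PS} A.~Pressley and G.~Segal, Loop Groups, Oxford University Press, 1986.

\bibitem{TU} C.-L.~Terng and K.~Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure Appl. Math. 53 (2000), 1--75.

\bibitem{DFG} N.~Donaldson, D.~Fox and O.~Goertsches, Generators for rational loop groups and geometric applications, arXiv:0803.0029.

\bibitem{Go} O.~Goertsches, Generating rational loop groups with noncompact reality conditions, arXiv:0910.1687.

\bibitem{WGW} G.~Wang, O.~Goertsches and E.~Wang, Projective loops generate rational loop groups, arXiv:1812.01456.

\bibitem{LY} Z.~Li and K.~Ye, Rational curves on real classical groups, arXiv:2408.04453.

\bibitem{Di} C.~Dietzel, Right $\ell$-groups associated with von Neumann algebras, arXiv:2001.07750.

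\bibitem{DR} C.~Dietzel and W.~Rump, The paraunitary group of a von Neumann algebra, Bull. London Math. Soc. 54 (2022).

\bibitem{AMPS} A.~Aleman, M.~J.~Mart\'{\i}n, A.-M.~Persson and M.~Svensson, Continuous deformations of harmonic maps and their unitons, arXiv:1702.06171.

\bibitem{HK} G.~Huang and F.~Kutzschebauch, Parametric factorization of matrices, arXiv:2512.01071.

\bibitem{AB} M.~Atiyah and R.~Bott, On the periodicity theorem for complex vector bundles, Acta Math. 112 (1964), 229--247.

\bibitem{JKP} I.~B.~Jung, E.~Ko and C.~Pearcy, Aluthge transforms of operators, Integral Equations Operator Theory 37 (2000), 437--448.

\bibitem{Rob} L.~Robert, On the Lie ideals of $C^*$-algebras, J. Operator Theory 75 (2016), 387--408.

\bibitem{Se} J.-P.~Serre, Trees, Springer, 1980.

\bibitem{Ros} J.~Rosenberg, The algebraic $K$-theory of operator algebras, $K$-Theory 12 (1997), 75--99.

\bibitem{CT} G.~Corti\~nas and A.~Thom, Algebraic geometry of topological spaces I, Acta Math. 209 (2012), 83--131; arXiv:0912.3635.

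\bibitem{Su} A.~A.~Suslin, On the structure of the special linear group over polynomial rings, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 235--252.

\bibitem{Vo} T.~Vorst, The general linear group of polynomial rings over regular rings, Comm. Algebra 9 (1981), 499--509.

\bibitem{Hi} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--326.

\bibitem{Jo} J.-P.~Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique, Lecture Notes in Math. 341, Springer, 1973, 293--316.

\end{thebibliography}
\end{document}
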